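\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ao}{\mathbb{A}^1}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\vl}{^{\mathrm{vir}}_{\mathrm{loc}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\title{Deformation invariance of localized Gromov--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiem and Li attached localized Gromov--Witten invariants to a smooth
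quasi-projective variety with a holomorphic two-form, and expected them to be
constant in families. We prove this whenever the form is closed, and so for all
surfaces, with no lifting hypothesis on the cosection. We also show that the
expectation is false in general: there is a family of Calabi--Yau three-folds
with non-closed two-forms whose localized invariants jump in every genus and
degree.
\end{abstract}
\maketitle

\section{Introduction}

A holomorphic two-form $\theta$ on a smooth quasi-projective variety $X$ induces
a cosection of the obstruction sheaf of the moduli of stable maps to $X$. Kiem
and Li \cite{KL,KL2} used it to construct a localized virtual cycle supported on
the \emph{$\theta$-null} maps, those whose tangent vectors lie in the kernel of
$\theta$. When these maps form a proper stack, one obtains the localized
Gromov--Witten invariants (GW-invariants) of $(X,\theta)$, modelled on the local
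invariants of Lee and Parker \cite{LP}.

To compute such invariants one has to deform the pair $(X,\theta)$. In
\cite[\S3.3]{KL} they are expected to stay constant in any family whose null
locus is proper over the base. This is proved there when the cosection lifts to
the absolute obstruction sheaf of the family. The lifting is then checked, by
separate arguments, for projective families, for the deformation of a surface to
the normal cone of a smooth canonical curve, and for families of theta
characteristics. The purpose of this paper is to settle the general question.

Let $\cX\to T$ be a smooth quasi-projective morphism to a smooth connected curve
and let $\theta\in\Gamma(\cX,\Omega^2_{\cX/T})$. Let $\cM\to T$ be a finite union
of connected components of the stack of $n$-pointed genus $g$ stable maps to the
fibers, and let $Z\subset\cM$ be the locus of $\theta$-null maps. Chow groups
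have rational coefficients.

\begin{theo}\label{A}
Suppose that $\theta_t$ is closed for every $t\in T$. Then there is a class
$\Xi\in A_*(Z)$ whose Gysin restriction to each fiber $Z_t$ is $[\cM_t]\vl$. If
$Z$ is proper over $T$, the localized GW-invariants of $(\cX_t,\theta_t)$, with
descendants and with insertions from $H^*(\cX)$, are independent of $t$.
\end{theo}

A holomorphic two-form on a surface is closed, so the theorem covers all families
of surfaces.

The cosection of a closed form need not lift. We show that its failure to lift is
the derivative of a period. A class $\beta\in H_2(\cX_0,\ZZ)$ is represented by a
compact cycle, and so can be carried to classes $\beta_t$ in the nearby fibers.
The main step is the following vanishing theorem.

\begin{theo}\label{B}
Suppose that the forms $\theta_t$ are closed and that $\int_{\beta_t}\theta_t$
does not vanish identically near $t=0$. Then $[\cM_{g,n}(\cX_0,\beta)]\vl=0$ in
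the Chow group of the null locus.
\end{theo}

For the ordinary virtual cycle of a proper moduli space this is immediate,
because the curves disappear from the nearby fibers. That argument does not apply
to the localized cycle, since the rational equivalence behind it can leave the
kernel of the cosection.

Closedness cannot be dropped. Let
\[
N_{g,d}=\int_{[\cM_{g,0}(\PP^1,d)]^{\mathrm{vir}}}
e\bigl(R^1\pi_*u^*\cO(-1)^{\oplus2}\bigr),\qquad d>0,
\]
where $(\pi,u)$ is the universal map. These numbers are all nonzero \cite{FP}.

\begin{theo}\label{C}
For all integers $a,c\geq1$ there is a smooth family $\cX\to\Ao$ of
quasi-projective Calabi--Yau three-folds, with a relative two-form whose null
loci in positive degree are proper over $\Ao$, such that for all $g\geq 0$ and
$d>0$
\[
\langle1\rangle^{\cX_t,\mathrm{loc}}_{g,d}=a\,N_{g,d}\quad(t\ne0),
\qquad
\langle1\rangle^{\cX_0,\mathrm{loc}}_{g,d}=-c\,N_{g,d}.
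\]
\end{theo}

We comment on earlier work. Where the period vanishes identically the cosection
lifts, and Theorem \ref{A} then follows from \cite[Theorem 5.2]{KL2}. Kiem and
Park \cite{KP} construct localized virtual pullbacks over a general base from
locked $(-1)$-shifted one-forms. The function $w$ of Section 2 plays the role of
their locking function, and that section is close in spirit to their theory,
though it does not use it. The link between obstructions and periods goes back to
Bloch \cite{Bl}, and our estimate on arcs adapts the proof of cone reduction in
\cite[Lemma 2.2]{KL}. Jiang and Thomas \cite{JT} observed, for shifted cotangent
bundles, that a cosection localized number need not be deformation invariant.
Theorem \ref{C} shows that this already happens for the cosections of \cite{KL}.

These results answer a foundational question left open in \cite{KL}. They are
narrower in scope than that paper, and they evaluate no new invariants of
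projective surfaces.

Section 2 treats abstract cosections over a curve. In Section 3 we prove Theorems
\ref{A} and \ref{B}, and deduce reductions to normal bundles in any dimension. In
Section 4 we prove Theorem \ref{C}.

\section{Cosections of relative obstruction sheaves}

For a regular function $h$ on a Deligne--Mumford stack $V$, we write
$h^!:A_*(V)\to A_{*-1}(\{h=0\})$ for intersection with the divisor of $h$. These
maps commute with each other and with proper pushforward
\cite[Chapter 2]{Fu}, \cite{Vi}. Since the divisor is principal, $h^!$ kills
every subvariety on which $h$ vanishes identically.

\subsection{The localized Gysin map}

Let $E$ be a vector bundle on a Deligne--Mumford stack $M$, and let
$\sigma:E\to\cO_M$ be a homomorphism with zero locus $Z\subset M$. We regard
$\sigma$ as a function on $E$ and denote its zero set by $E(\sigma)$. The
localized Gysin map of \cite[\S2]{KL2} is a homomorphism
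\[
s^!_{E,\sigma}:A_*(E(\sigma))\longrightarrow A_*(Z)
\]
determined by two rules. On cycles in $E|_Z$ it is the usual intersection with
the zero section. If $\rho:\tilde M\to M$ is proper and $\rho^*\sigma$ maps onto
the ideal $\cO(-D)$ of a Cartier divisor, with kernel $G$, then
\begin{equation}\label{rule}
s^!_{E,\sigma}(\rho_*\alpha)=\rho_*\bigl(-D\cdot s_G^!\alpha\bigr),
\qquad\alpha\in A_*(G).
\end{equation}
Both rules commute with $h^!$ for a function $h$ on $M$, so $s^!_{E,\sigma}$ does
too.

\begin{lemm}\label{kill}
The composite $s^!_{E,\sigma}\circ\sigma^!:A_*(E)\to A_*(Z)$ is zero.
\end{lemm}

\begin{proof}
The group $A_*(E)$ is spanned by the classes $[E|_B]$ with $B\subset M$ integral.
If $B\subset Z$, then $\sigma^![E|_B]=0$. Otherwise let $\rho:\tilde B\to B$ be
the blow-up of the image ideal of $\sigma$, with $D$ and $G$ as above. The
divisor of $\sigma$ on $\rho^*E$ is $[G]+[\rho^*E|_D]$. The first term is sent to
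$-\rho_*[D]$ by \eqref{rule}, and the second to $\rho_*[D]$.
\end{proof}

\subsection{Virtual cones over a curve}

Let $t$ be an \'etale coordinate on the curve $T$ that vanishes only at $0\in T$.
Let $M\to T$ carry a relative perfect obstruction theory and a cosection
$\sigma:\Ob_{M/T}\to\cO_M$ with zero locus $Z$. We assume that $M$ is closed,
with ideal $I$, in a Deligne--Mumford stack $A$ that is smooth and of pure
dimension over $T$. We also assume that the obstruction theory is given by a map
of complexes
\[
[E^{-1}\to E^0]\longrightarrow[I/I^2\to\Omega_{A/T}|_M]
\]
with $E^{-1}$ and $E^0$ locally free. Both assumptions hold for stable maps
\cite{GP}.

Let $E_1$ and $E_0$ be the dual bundles and let $N$ be the normal cone of $M$ in
$A$. The map $N\times_ME_0\to E_1$ is a torsor under $T_{A/T}$ over a cone
$C\subset E_1$ \cite{BF}. In the same way, the normal cone $N_0\subset N$ of
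$M_0$ in $A_0$ gives the virtual cone $C_0$ of $M_0$. It is supported in
$E_1(\sigma)$ by \cite{KL,KL2}, and
\[
[M_0]\vl=s^!_{E_1,\sigma}[C_0].
\]
For general $t$ the fiber of $C$ is the virtual cone of $M_t$. Hence the part
$[C]^{\mathrm{hor}}$ of $[C]$ that dominates $T$ is supported in $E_1(\sigma)$,
and we put
\begin{equation}\label{Xi}
\Xi=s^!_{E_1,\sigma}[C]^{\mathrm{hor}}\in A_*(Z).
\end{equation}

The cosection is a section of $E^{-1}$ that maps to zero in $E^0$. Let $W$ be its
image in $I/I^2$. It is a linear function on $N$, and $W$ and $\sigma$ have the
same pullback to $N\times_ME_0$. Pullback along an affine bundle is an
isomorphism on Chow groups \cite{Kr}. So an identity of cycle classes on
$\{W=0\}\subset N$ gives the corresponding identity on $C\cap E_1(\sigma)$, and
likewise over $M_0$.

The relative differential of $W$ is zero. Therefore
\begin{equation}\label{drift}
dW=f\,dt\quad\text{in }\Omega_A|_M
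\end{equation}
for a function $f$ on $M$. Up to sign, $f$ is the composite
$\cO_M\to\Ob_{M/T}\to\cO_M$, whose first arrow is the obstruction to moving in
the direction $\partial_t$. The lifting hypothesis of \cite{KL,KL2} is that
$f=0$.

\subsection{Specialization of the localized virtual cycle}

It turns out to be enough that $f$ depends only on $t$.

\begin{prop}\label{main}
Suppose there is $\phi\in\CC[[t]]$ such that $f=\phi(t)$ on every local Artinian
$\CC$-scheme that maps to $M$ with its closed point in $M_0$.
\begin{enumerate}
\item If $\phi=0$, then $[M_0]\vl=t^!\,\Xi$.
\item If $\phi\ne0$, then $M_0$ is open in $M$ as a set, and
$[M_0]\vl=0=t^!\,\Xi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w\in\CC[[t]]$ satisfy $w'=\phi$ and $w(0)=0$. Let
\[
\cD=\Spec\bigoplus_{k\in\ZZ}I^kb^{-k}\longrightarrow A\times\Ao,
\qquad I^k=\cO_A\ \text{ for }k\leq0,
\]
be the deformation to the normal cone, so that $N=\{b=0\}$. The closure $\cD_0$
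of $A_0\times(\Ao-0)$ in $\cD$ is the deformation to the normal cone of $M_0$ in
$A_0$. Thus $b^![\cD]=[N]$ and $b^![\cD_0]=[N_0]$.

Consider an arc $\Spec\CC[[\xi]]\to\cD$ on which $b$ is not identically zero, and
whose closed point $y$ lies in $N|_{M_0}$. Every closed point of $N|_{M_0}$
occurs in this way. Put $m=\ord_\xi b$, and let $\tilde W\in I$ be a local lift
of $W$, so that $W(y)$ is the value of $\tilde W/b$ at $\xi=0$. The ideal $I$
pulls back into $(\xi^m)$, so the arc maps $\Spec\CC[\xi]/(\xi^m)$ into $M$. By
\eqref{drift} and the hypothesis,
\[
\frac{d}{d\xi}\bigl(\tilde W-w(t)\bigr)\equiv0\pmod{\xi^m}.
\]
Both $\tilde W$ and $w(t)$ vanish at $\xi=0$, so their difference is divisible by
$\xi^{m+1}$. We conclude that
\begin{equation}\label{arc}
\ord_\xi w(t)\geq\ord_\xi b
\qquad\text{and}\qquad
W(y)=\frac{w(t)}{b}\Big|_{\xi=0}.
\end{equation}

Suppose first that $\phi=0$. By \eqref{arc}, $W$ vanishes at every point of
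$N|_{M_0}$. The cycle $t^![\cD]$ is the sum of $[\cD_0]$ and of components inside
$\{b=0\}$, and $b^!$ kills the latter. Hence
\[
[N_0]=b^!t^![\cD]=t^!b^![\cD]=t^![N]\quad\text{in }A_*(N|_{M_0}).
\]
The components of $N$ that do not dominate $T$ are killed by $t^!$. So
$[C_0]=t^![C]^{\mathrm{hor}}$ in the Chow group of $E_1(\sigma)|_{M_0}$. Applying
$s^!_{E_1,\sigma}$ proves (1).

Now suppose that $w=\lambda t^k+O(t^{k+1})$ with $\lambda\ne0$ and $k\geq1$. If
$M_0$ were not open in $M$, there would be an arc in $M$, centered in $M_0$, on
which $t$ is not identically zero. It lifts to $M\times\Ao\subset\cD$ with
$b=\xi^m$ for any $m$, which contradicts \eqref{arc} for large $m$. So $M_0$ is
open, and $t^!\,\Xi=0$. After shrinking $A$ we may assume that $M=M_0$ as sets.

Let $\tilde\cD$ be the normalization of $\cD$, and consider the rational function
\[
h=\lambda t^k/b.
\]
By \eqref{arc} it has no pole along any divisor of $\tilde\cD$, so it is regular.
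By \eqref{arc} again, it agrees with $W$ at every point of $\{b=0\}$. We push the
identity
\[
b^!h^![\tilde\cD]=h^!b^![\tilde\cD]\quad\text{in }A_*(\{b=h=0\})
\]
forward to $\{W=0\}\subset N$. Away from $\{b=0\}$ the divisor of $h$ is $k$
times $\cD_0$, so the left side becomes $k[N_0]$. By the projection formula, the
right side becomes $W^![N]$. Therefore
\[
k[C_0]=\sigma^![C]\quad\text{in }A_*(E_1(\sigma)),
\]
and Lemma \ref{kill} gives $k[M_0]\vl=0$.
\end{proof}

\section{Localized GW-invariants of closed two-forms}

\subsection{The cosection in a family}

We return to $\cX\to T$ and $\theta$. Let $\pi:\cC\to\cM$ and $u:\cC\to\cX$ be
the universal family. The cosection of \cite[\S3.1]{KL} is induced by
\[
R^1\pi_*u^*T_{\cX/T}\xrightarrow{\ \theta\ }R^1\pi_*u^*\Omega_{\cX/T}
\longrightarrow R^1\pi_*\omega_{\cC/\cM}\xrightarrow{\ \Tr\ }\cO_\cM,
\]
and its zero locus is the null locus $Z$. The arrow $\cO_\cM\to\Ob_{\cM/T}$ is
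given by the Kodaira--Spencer class $\kappa\in H^1(\cX,T_{\cX/T})$
\cite[\S3.3]{KL}. So the function in \eqref{drift} is
\begin{equation}\label{fKS}
f=\pm\Tr u^*(\iota_\kappa\theta).
\end{equation}

\subsection{Periods}

\begin{lemm}\label{period}
Suppose that $\theta$ is closed on the fibers. Let $\beta\in H_2(\cX_0,\ZZ)$, and
let $\phi_\beta$ be the Taylor series at $0$ of
$\frac{1}{2\pi i}\frac{d}{dt}\int_{\beta_t}\theta_t$. Let $S=\Spec R\to\cM$ be a
local Artinian $\CC$-scheme whose closed point is a map to $\cX_0$ of class
$\beta$. Then $f|_S=\pm\phi_\beta(t)$, with a sign that depends only on
conventions.
\end{lemm}

\begin{proof}
Cover $\cX$ by affine open sets and lift $\partial_t$ to a vector field $v_i$ on
each. Then $\kappa$ is represented by $v_i-v_j$. Since $\theta$ is closed, we
have identities of relative forms
\[
d\,L_{v_i}\theta=0,\qquad
L_{v_i}\theta-L_{v_j}\theta=d\,\iota_{v_i-v_j}\theta .
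\]
So the forms $L_{v_i}\theta$ and $\iota_{v_i-v_j}\theta$ make up a \v{C}ech
cocycle. Its class $\eta\in\mathbb H^2(\cX,\Omega^\bullet_{\cX/T})$ is the
Gauss--Manin derivative of $[\theta]$ \cite{KO}.

We pass to the analytic topology. By the Poincar\'e lemma,
$\Omega^\bullet_{\cX_S/S}$ resolves the constant sheaf $R$ on $\cX_0$. Thus
$\eta$ defines a class $\eta_R\in H^2(\cX_0,R)$, functorially in $R$. Taking
$R=\CC[t]/(t^m)$ first, we see that $\langle\eta_R,\beta\rangle$ is the image of
$2\pi i\,\phi_\beta$ in $R$.

Let $u:\cC_S\to\cX_S$ be the family over $S$, with closed fiber $\Sigma$.
Pullback of forms gives a map of complexes
\[
u^{-1}\Omega^\bullet_{\cX_S/S}\longrightarrow
K=[\cO_{\cC_S}\xrightarrow{\ d\ }\omega_{\cC_S/S}].
\]
The group $\mathbb H^2(K)$ is the cokernel of
$d:H^1(\cO_{\cC_S})\to H^1(\omega_{\cC_S/S})$. Every class in $H^1(\cO_{\cC_S})$
is represented by polar parts along sections through smooth points, and exact
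forms have no residues. So the trace descends to $\mathbb H^2(K)$. By
\eqref{fKS}, its value on the image of $\eta$ is $\pm f|_S$.

The image of $\eta$ is also the image of $u^*\eta_R$ under
$H^2(\Sigma,R)\to\mathbb H^2(K)$. The $R$-module $H^2(\Sigma,R)$ is spanned by
the first Chern classes of line bundles $\cO(p)$, where $p$ is a section through
a smooth point. Such a class maps to $\pm\frac1{2\pi i}d\log$ of the transition
functions, whose trace is $\pm\frac{1}{2\pi i}$. Hence the composite
$H^2(\Sigma,R)\to R$ is $\pm\frac1{2\pi i}$ times evaluation on $[\Sigma]$. Since
$u_*[\Sigma]=\beta$, the lemma follows.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}

Define $\Xi$ by \eqref{Xi}, and let $0\in T$ be any point. The stack $\cM_0$ is a
finite disjoint union of open and closed substacks on which
$\beta\in H_2(\cX_0,\ZZ)$ is constant. We treat one of them at a time, deleting
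the others from the ambient stack $A$. By Lemma \ref{period}, Proposition
\ref{main} applies with $\phi=\pm\phi_\beta$, and in both of its cases it gives
$[\cM_0]\vl=t^!\,\Xi$.

If $Z$ is proper over $T$, the restrictions of $\Xi$ to the fibers all have the
same image in $H_*(Z)$. The integrands of the GW-invariants are cohomology
classes on $\cM$. This proves Theorem \ref{A}.

For Theorem \ref{B} we may assume that $\beta$ is the class of a stable map to
$\cX_0$, so that the period vanishes at $t=0$. As it does not vanish identically,
$\phi_\beta\neq0$, and Proposition \ref{main}(2) applies. \qed

\subsection{Reduction to normal bundles}

Let $Y$ be a smooth projective subvariety of a smooth quasi-projective variety
$X$, and let $\theta\neq0$ be a two-form on $X$. Let $\cX\to\Ao$ be the
deformation to the normal bundle $N_{Y/X}$. There is a largest $m$ for which
$t^{-m}\theta$ extends to a relative two-form on $\cX$. We call the restriction
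$\theta_0$ of this extension to $N_{Y/X}$ the \emph{leading form} of $\theta$.

\begin{coro}\label{normal}
Suppose that $\theta$ is closed, and fix $g$, $n$ and $\beta\in H_2(X,\ZZ)$.
Suppose that all $\theta$-null maps of class $\beta$, and all $\theta_0$-null
maps whose class has image $\beta$, take values in $Y$. Then
\[
\Bigl\langle\prod_i\tau_{\alpha_i}(\gamma_i)\Bigr\rangle^{X,\mathrm{loc}}_{g,\beta}
=\sum_{\beta'\mapsto\beta}
\Bigl\langle\prod_i\tau_{\alpha_i}(\gamma_i|_Y)\Bigr\rangle^{N_{Y/X},\mathrm{loc}}_{g,\beta'},
\]
where $\beta'$ runs over $H_2(Y,\ZZ)$.
\end{coro}

\begin{proof}
The null locus of $t^{-m}\theta$ is closed in
$\coprod_{\beta'}\cM_{g,n}(Y,\beta')\times\Ao$, and so is proper over $\Ao$.
Apply Theorem \ref{A}.
\end{proof}

For smooth fibrations of any dimension, this gives a reduction of the kind
proposed for three-folds in \cite[\S5]{KL}.

\begin{coro}
Let $p:X\to S$ be a smooth projective morphism to a smooth projective surface
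with a smooth canonical curve $D$. Put $Y=p^{-1}(D)$ and $L=N_{D/S}$. If
$p_*\beta\ne0$, the ordinary GW-invariants of $X$ in class $\beta$ are given by
the right side of the formula in Corollary \ref{normal}, with $N_{Y/X}=p^*L$. The
terms on that side are invariant under deformations of the fibration $Y\to D$ and
of the theta characteristic $L$.
\end{coro}

\begin{proof}
Let $\theta$ be the pullback of a two-form on $S$ with divisor $D$. It is closed,
and its leading form is the pullback of the standard two-form on the total space
of $L$ \cite[\S3.3]{KL}. For either form, a component of a null map is contracted
by $p$ or lies in $Y$, because $p$ is smooth. Since the domain is connected and
$p_*\beta\ne0$, the whole map lies in $Y$. Localized and ordinary invariants
agree on the projective variety $X$ \cite[\S3.2]{KL}, so Corollary \ref{normal}
gives the first claim. The same description of the null maps holds in families,
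and Theorem \ref{A} gives the second.
\end{proof}

\section{Two-forms that are not closed}

\subsection{The family}

Fix $a,c\geq1$. Let $\cX_t$ be obtained from two copies of $\CC^3$, with
coordinates $(z,y,x)$ and $(z',y',x)$, by the gluing
\[
z'=z^{-1},\qquad y'=z^2y+t\,x^az .
\]
The total space $\cX$ is affine over $\PP^1\times\Ao$, hence quasi-projective.
The form $dz\wedge dy\wedge dx=-dz'\wedge dy'\wedge dx$ trivializes $K_{\cX_t}$.
The degree of a curve means its degree over $\PP^1$.

Modulo $dz$ we have $x\,dy'-a\,y'\,dx=z^2(x\,dy-a\,y\,dx)$. Therefore
\[
\theta=x^{c-1}\,dz\wedge(x\,dy-a\,y\,dx)
=-x^{c-1}\,dz'\wedge(x\,dy'-a\,y'\,dx)
\]
is a global relative two-form. It is not closed:
\[
d\theta=(a+c)\,x^{c-1}\,dz\wedge dy\wedge dx .
\]

The function $x$ is constant on connected complete curves. Its level surface is a
torsor under $\cO_{\PP^1}(-2)$. When $tx^a\neq0$ the torsor is nontrivial, and
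the surface is an affine quadric. When $tx^a=0$ it is the total space $\mathsf T$
of $\cO_{\PP^1}(-2)$, whose only complete curve is the zero section $\{y=0\}$.
Along this curve $\iota_{\partial_z}\theta=x^c\,dy$. So for every $t$, the null
maps of degree $d>0$ are exactly the maps to
\[
P=\{x=y=0\}\cong\PP^1 .
\]
As a set, the null locus is $\cM_{g,0}(\PP^1,d)\times\Ao$, which is proper over
$\Ao$.

\subsection{Proof of Theorem \ref{C}}

Let $t\ne0$. Every stable map of degree $d$ is null, so the localized invariant
is the degree of the ordinary virtual cycle. Replace $x^a$ by $x^a-s$ in the
gluing. The moduli spaces form a proper family over the $s$-line. For $s\ne0$ the
complete curves are $a$ disjoint copies of $\PP^1$. The normal bundle of each is
the nontrivial extension of $\cO$ by $\cO(-2)$, which is $\cO(-1)^{\oplus2}$. By
deformation invariance of the ordinary virtual cycle, the invariant is
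$a\,N_{g,d}$.

Let $t=0$. Then $\cX_0=\mathsf T\times\Ao$ and $\cM_0=M\times\Ao$, where
$M=\cM_{g,0}(\PP^1,d)$. The virtual cone is $C'\times\Ao\subset E\times\Ao$, for
a cone $C'$ in a vector bundle $E$ on $M$. The cosection is $x^c\sigma'$, where
$\sigma'$ comes from the symplectic form $dz\wedge dy$ of $\mathsf T$ and is
surjective. So $C'$ is supported in the subbundle $G=\ker\sigma'$, and
\eqref{rule} gives
\[
[\cM_0]\vl=-c\cdot s_G^![C'] .
\]

The obstruction theory here differs from that of maps to $\PP^1$ by the bundles
$R^1\pi_*u^*\cO(-2)$ and $R^1\pi_*\cO$. The cosection $\sigma'$ is a surjection
from the first of these onto $\cO_M$. If $F$ is its kernel, then
\[
s_G^![C']=e\bigl(F\oplus R^1\pi_*\cO\bigr)\cap[M]^{\mathrm{vir}} .
\]
The Euler sequence on $\PP^1$ gives an exact sequence
\[
0\to\cO_M\to R^1\pi_*u^*\cO(-2)\to R^1\pi_*u^*\cO(-1)^{\oplus2}
\to R^1\pi_*\cO\to0 .
\]
Hence $F\oplus R^1\pi_*\cO$ and $R^1\pi_*u^*\cO(-1)^{\oplus2}$ have the same
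class in $K$-theory, and the invariant is $-c\,N_{g,d}$. \qed

\subsection{Normal bundles}

The same example shows that Corollary \ref{normal} fails for forms that are not
closed. Take $c=1$, $a\geq2$ and $X=\cX_1$. The zero scheme of $\theta$ is the
smooth curve $P$. Its normal bundle is $\cX_0$, and the leading form of $\theta$
is the form on $\cX_0$ used above. All null maps lie in $P$ on both sides, yet
the localized invariants are $a\,N_{g,d}$ for $X$ and $-N_{g,d}$ for $N_{P/X}$.

\end{document}
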